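\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\title{A Short Proof of Positive Lower Density\\ for Hofstadter's $ab-1$ Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Start from $2$ and $3$, and repeatedly adjoin $ab-1$ for distinct numbers $a,b$ already obtained. Korsky proved that the resulting set has positive lower density. We give a short, self-contained proof whose only numerical inputs are a cover of an interval by five subintervals and three identities between small fractions.
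\end{abstract}

\section{Introduction}

Let $A=\{2,3,5,9,14,17,26,\ldots\}$ be the set generated from $2$ and $3$ by the operation $ab-1$, applied to distinct elements only. The question of its density goes back to Hofstadter. It was recorded by Erd\H{o}s \cite{Erdos1977,ErdosGraham1980}, is listed as Problem 424 in \cite{Bloom424}, and was settled by Korsky \cite{Korsky2026}. We give a simpler proof of his theorem.

\begin{theorem}[Korsky]\label{thm:main}
For some $c>0$, every sufficiently large $x$ satisfies
\[
|A\cap[1,x]|\geq cx.
\]
\end{theorem}

As in \cite{Korsky2026}, the aim is to find an integer $q\geq2$ for which the maps $T_a(x)=ax-1$ have $\gg q^k$ distinct compositions of slope $q^k$. The inverses of such compositions carry the interval $J=[1/9,1]$ onto subintervals, which we call cells. A greedy procedure tiles any subinterval of $J$ by cells. Each tiling of $J$ gives a random walk on the lattice of exponents of the slopes, and the normalized number of maps with a given slope is superharmonic for all of these walks at once. By looking near three rational points, we show that four of the walks have linearly independent means. Chebyshev's inequality then carries a lower bound for the count from one scale to the next, with a summable loss.

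We use Korsky's multipliers and seed. The numbers
\[
5=T_2(3),\qquad 9=T_2(5),\qquad 14=T_3(5),\qquad 17=T_2(9)
\]
belong to $A$. If $a\in\{2,3,5,9,14\}$ and $n\in A$ is at least $17$, then $a\neq n$, so $T_a(n)$ is again an element of $A$ that is at least $17$. Hence every composition of these five maps sends $17$ into $A$.

Sets generated by integer affine maps were studied by Klarner and Rado \cite{KlarnerRado1974}; see Lagarias \cite{Lagarias2016} for the history. Shamazov and Talambutsa \cite{ShamazovTalambutsa2025} obtained lower bounds for such sets by counting compositions of equal slope, and Kolpakov and Talambutsa \cite{KolpakovTalambutsa2022} distinguished compositions by the inverse images of an interval. A single tiling would not be enough for our purpose: Kalmynin \cite{Kalmynin2026} shows that an orbit can have density zero even when the inverse branches tile an interval exactly.

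The closest work is \cite{Korsky2026}, from which we also take the interval $J$, the reading of reciprocal slopes as probabilities, and the idea of controlling the exponents by combining several drifts. There the drifts come from four Markov chains on nineteen states. Their stationary distributions are computed exactly and a convex-hull condition is checked, after which the proof uses the Poisson equation, a Foster--Lyapunov recurrence argument and the renewal theorem. None of these steps is needed here. No drift is ever computed, and in consequence our $q$, unlike Korsky's, is not explicit. Two of our devices have familiar relatives. \lemref{lem:tiling} is a quantitative Vitali exhaustion, of a kind used for overlapping self-similar sets by Farkas and Fraser \cite{FarkasFraser2015}, and the comparison of periodic points in \lemref{lem:span} is in the spirit of Liv\v{s}ic's periodic-orbit obstruction \cite{Livsic1971}. We use no result from these papers.

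\section{Tilings by Cells}

Write compositions as products, and put
\[
h_a(x)=T_a^{-1}(x)=\frac{x+1}{a},
\qquad
g(x)=h_{14}h_2(x)=\frac{x+3}{28}.
\]
The images of $J=[1/9,1]$ under $g,h_9,h_5,h_3,h_2$ are, in this order,
\begin{equation}\label{eq:cover}
\left[\frac19,\frac17\right],\quad
\left[\frac{10}{81},\frac29\right],\quad
\left[\frac29,\frac25\right],\quad
\left[\frac{10}{27},\frac23\right],\quad
\left[\frac59,1\right],
\end{equation}
and their union is $J$. Let $S$ be the set of all compositions of these five maps, including the identity. Elements of $S$ are maps, so two words defining the same map are counted once.

Let $\N=\{0,1,2,\ldots\}$, and for $\nu=(n_1,n_2,n_3,n_4)\in\Z^4$ put
\[
Q(\nu)=2^{n_1}3^{n_2}5^{n_3}28^{n_4}.
\]
Each $f\in S$ has slope $1/Q_f$, where $Q_f=Q(\nu_f)$ for a unique $\nu_f\in\N^4$. These vectors add under composition, and those of $h_2,h_3,h_5,g$ form the standard basis. The \emph{cell} of $f$ is $J_f=f(J)\subseteq J$; its length is $|J|/Q_f$.

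From now on, an \emph{interval} is a closed subinterval of $J$ of positive length. A \emph{tiling} of an interval $U$ is a finite or countable set $\T\subseteq S$ whose cells lie in $U$, have disjoint interiors, and satisfy
\[
\sum_{f\in\T}|J_f|=|U|,
\qquad
\sum_{f\in\T}|J_f|\,\|\nu_f\|^2<\infty,
\]
where $\|\cdot\|$ is the Euclidean norm. Its \emph{mean} is
\[
m(\T)=\frac1{|U|}\sum_{f\in\T}|J_f|\,\nu_f.
\]
Tilings of adjacent intervals combine into a tiling of their union. Also, for $\phi\in S$, the set $\phi\T=\{\phi f:f\in\T\}$ is a tiling of $\phi(U)$ with mean $m(\T)+\nu_\phi$.

\begin{lemma}\label{lem:tiling}
Every interval $U$ has a tiling $\T$ by cells of length at most $|U|/2$ such that $\|m(\T)\|\leq K/|U|$, where $K$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, each cell is a union of five cells, shorter than it by factors between $2$ and $28$. Starting from $J$, descend through cells containing the midpoint of $U$, and stop at the first one of length at most $|U|/2$. This cell lies in $U$ and has length greater than $|U|/56$. Remove it, treat each of the at most two remaining intervals in the same way, and continue. Let $\T$ consist of the maps whose cells are removed.

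Put $\theta=55/56$. In round $k=0,1,2,\ldots$ we remove at most $2^k$ cells from a set of measure at most $\theta^k$. In particular, the cells exhaust $U$ up to a null set. Fix $s\in(0,1)$ so close to $1$ that $2^{1-s}\theta^s<1$. H\"older's inequality, applied to each round, gives
\[
\sum_{f\in\T}|J_f|^s\leq\sum_{k\geq0}2^{(1-s)k}\theta^{sk}<\infty.
\]
Since $\|\nu_f\|\leq\log_2Q_f\leq\log_2(1/|J_f|)$, we have $|J_f|\,\|\nu_f\|^2\ll|J_f|^s$. Thus $\sum_{f\in\T}|J_f|\,\|\nu_f\|^2$ is at most an absolute constant $K$. The bound on the mean follows, because $\|\nu\|\leq\|\nu\|^2$ for integer vectors.
\end{proof}

\section{Independent Means}

\begin{lemma}\label{lem:span}
There are four tilings of $J$ whose means are linearly independent.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional on $\R^4$ that vanishes on the mean of every tiling of $J$. We must show that $\ell=0$.

For an interval $U$ with a tiling $\T$, put $F(U)=\ell(m(\T))$. This does not depend on $\T$. Indeed, fix tilings of the at most two intervals forming the rest of $J$. Together with $\T$ they tile $J$, and the vanishing of $\ell$ on the mean of that tiling determines $\ell(m(\T))$. Using the tiling $\phi\T$ and \lemref{lem:tiling}, respectively, we obtain
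\begin{equation}\label{eq:F}
F(\phi(U))=F(U)+\ell(\nu_\phi)\quad(\phi\in S),
\qquad
|F(U)|\ll_\ell\frac1{|U|}.
\end{equation}

For $u\in S$ other than the identity, let $p_u\in J$ be its fixed point, and put
\[
\rho(u)=\frac{\ell(\nu_u)}{\log Q_u}.
\]
We claim that for each $\phi\in S$,
\begin{equation}\label{eq:local}
F(U)=\rho(u)\log\frac1{|U|}+O(1)
\qquad\text{whenever }\phi(p_u)\in U\subseteq J_\phi,
\end{equation}
with an implied constant depending only on $\ell,u,\phi$. To see this, write $U=\phi u^k(V)$ with $V\subseteq J$ and $k\geq0$ as large as possible. Then $p_u\in V$ and $V\not\subseteq J_u$. As $u$ is a homothety with center $p_u$ and positive ratio, $J_u$ contains all points of $J$ sufficiently near $p_u$. Hence $|V|\gg_u1$. It follows that $\log(1/|U|)=k\log Q_u+O(1)$, while \eqref{eq:F} gives $F(U)=k\ell(\nu_u)+O(1)$. This proves \eqref{eq:local}.

Now suppose that $\phi(p_u)=\psi(p_v)$, where $\phi,\psi\in S$ and $p_v$ is interior to $J$. This common point is interior to $J_\psi$, so it belongs to arbitrarily short intervals contained in $J_\phi\cap J_\psi$. Applying \eqref{eq:local} to these intervals in both ways gives $\rho(u)=\rho(v)$.

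The maps $h_2,\ h_3,\ h_5,\ g,\ h_2h_5$ fix $1,\ \frac12,\ \frac14,\ \frac19,\ \frac23$, respectively. Therefore
\[
\begin{aligned}
h_3(1)&=\tfrac23
&\quad&\text{gives}\quad& \rho(h_2)&=\rho(h_2h_5),\\
h_2(\tfrac19)&=\tfrac59=h_3(\tfrac23)
&&\text{gives}& \rho(g)&=\rho(h_2h_5),\\
h_2(\tfrac14)&=\tfrac58=h_3h_2h_2(\tfrac12)
&&\text{gives}& \rho(h_5)&=\rho(h_3).
\end{aligned}
\]
Since $\rho(h_2h_5)$ is an average of $\rho(h_2)$ and $\rho(h_5)$ with positive weights, $\rho$ takes a single value $\lambda$ on $h_2,h_3,h_5,g$. By linearity, $\ell(\nu_f)=\lambda\log Q_f$ for all $f\in S$. The tiling of $J$ in \lemref{lem:tiling} has $Q_f\geq2$ throughout, and $\ell$ vanishes on its mean. Hence $\lambda=0$, and so $\ell=0$.
\end{proof}

\section{Maps with a Common Slope}

For $\nu\in\Z^4$, put
\[
N(\nu)=|\{f\in S:\nu_f=\nu\}|,
\qquad
d(\nu)=\frac{N(\nu)}{Q(\nu)}.
\]
Then $d$ is finite and positive on $\N^4$, and zero elsewhere.

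Let $\T$ be a tiling of $J$. The compositions $f\phi$ with $f\in\T$ and $\phi\in S$ are all distinct: the cell of $f\phi$ lies in $J_f$, which determines $f$, and then $\phi$ is determined as well. Hence
\[
N(\nu)\geq\sum_{f\in\T}N(\nu-\nu_f).
\]
The numbers $1/Q_f=|J_f|/|J|$ sum to $1$ over $\T$. Choose $f\in\T$ with these probabilities and put $X=\nu_f$. This random vector has mean $m(\T)$ and finite second moment. Dividing the last inequality by $Q(\nu)$ gives
\begin{equation}\label{eq:super}
d(\nu)\geq\E\,d(\nu-X)\qquad(\nu\in\Z^4).
\end{equation}

\begin{lemma}\label{lem:ray}
There are $\kappa>0$ and a nonzero $w\in\N^4$ such that $d(kw)\geq\kappa$ for all integers $k\geq1$.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_4$ be the random vectors of the tilings in \lemref{lem:span}, and let $m_1,\ldots,m_4$ be their means. For real $R\geq1$, consider the parallelepiped
\[
P_R=\Bigl\{\sum_{i=1}^4t_im_i:R\leq t_i\leq2R\Bigr\},
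\qquad\text{with center}\quad
z_R=\frac{3R}2\sum_{i=1}^4m_i.
\]
It lies in the nonnegative orthant and does not contain $0$. By linear independence, it contains the ball of radius $\varepsilon R$ about $z_R$, for some fixed $\varepsilon>0$. So for large $R$ it contains lattice points, and we may put
\[
\delta(R)=\min\{d(\nu):\nu\in P_R\cap\Z^4\}>0.
\]

Take any $\nu=\sum_it_im_i\in P_{2R}\cap\Z^4$. Let $Y$ be the sum of $\lfloor t_i-3R/2\rfloor$ copies of $X_i$ for each $i$, all independent. There are at most $10R$ summands, and $\E[\nu-Y]=z_R+O(1)$, so
\[
\E\,\|\nu-Y-z_R\|^2=O(R).
\]
By Chebyshev's inequality, $\nu-Y$ lies outside $P_R$ with probability at most $C/R$, where $C$ is independent of $R$ and $\nu$. Applying \eqref{eq:super} once for each summand gives $d(\nu)\geq\E\,d(\nu-Y)$. Since $d\geq0$, we conclude that
\begin{equation}\label{eq:doubling}
\delta(2R)\geq\Bigl(1-\frac CR\Bigr)\delta(R).
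\end{equation}

Fix a large $R_0>C$. The sets $P_R$ with $R_0\leq R<2R_0$ together contain only finitely many lattice points, so $\delta(R)\geq\eta$ in this range, for some $\eta>0$. Iterating \eqref{eq:doubling} gives, for every $R\geq R_0$,
\[
\delta(R)\geq\kappa:=\eta\prod_{j\geq0}\Bigl(1-\frac C{2^jR_0}\Bigr)>0.
\]
Any $w\in P_{R_0}\cap\Z^4$ now works, because $kw\in P_{kR_0}$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:main}]
Put $q=Q(w)\geq2$. By \lemref{lem:ray}, for each $k\geq1$ there are at least $\kappa q^k$ maps $f\in S$ with $Q_f=q^k$. Their inverses are compositions of $T_2,T_3,T_5,T_9,T_{14}$, and so send $17$ into $A$. These inverses are distinct affine maps of the same slope $q^k$, so their values at $17$ are distinct. The values are at most $17q^k$, because $T_a(x)<ax$. Given $x\geq17q$, take the largest $k$ with $17q^k\leq x$. Then
\[
|A\cap[1,x]|\geq\kappa q^k\geq\frac{\kappa}{17q}\,x.\qedhere
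\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom424}
T.~F. Bloom, Erd\H{o}s Problem \#424, \url{https://www.erdosproblems.com/424}.

\bibitem{Erdos1977}
P.~Erd\H{o}s, Problems and results on combinatorial number theory III, in \emph{Number Theory Day}, Lecture Notes in Math. 626, Springer, 1977, 43--72.

\bibitem{ErdosGraham1980}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{FarkasFraser2015}
\'A.~Farkas and J.~M. Fraser, On the equality of Hausdorff measure and Hausdorff content, \emph{J. Fractal Geom.} 2 (2015), 403--429; arXiv:1411.0867.

\bibitem{Kalmynin2026}
A.~Kalmynin, Klarner's sequences have density $0$, arXiv:2611.22034 (2026).

\bibitem{KlarnerRado1974}
D.~A. Klarner and R.~Rado, Arithmetic properties of certain recursively defined sets, \emph{Pacific J. Math.} 53 (1974), 445--463.

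\bibitem{KolpakovTalambutsa2022}
A.~Kolpakov and A.~Talambutsa, On free semigroups of affine maps on the real line, \emph{Proc. Amer. Math. Soc.} 150 (2022), 2301--2307.

\bibitem{Korsky2026}
S.~Korsky, Positive lower density for Hofstadter's $ab-1$ problem, arXiv:2608.07910 (2026).

\bibitem{Lagarias2016}
J.~C. Lagarias, Erd\H{o}s, Klarner, and the $3x+1$ problem, \emph{Amer. Math. Monthly} 123 (2016), 753--776.

\bibitem{Livsic1971}
A.~N. Liv\v{s}ic, Homology properties of $Y$-systems, \emph{Math. Notes} 10 (1971), 758--763.

\bibitem{ShamazovTalambutsa2025}
K.~F. Shamazov and A.~L. Talambutsa, On orbit sets generated by semigroups of one-dimensional affine functions, arXiv:2507.06875 (2025).

\end{thebibliography}

\end{document}
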